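\documentclass[11pt]{article}
\usepackage{amsmath,fullpage,amssymb,amsthm,hyperref,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\P}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\KK}{\mathbb K}
\newcommand{\vv}{\mathbf v}
\DeclareMathOperator\des{des}
\DeclareMathOperator\maj{maj}
\DeclareMathOperator\wt{wt}
\newcommand{\qbin}[2]{\begin{bmatrix}{#1}\\ {#2}\end{bmatrix}_q}

\title{Counting pairs of lattice paths by crossings and major index:\\
arbitrary endpoints and individual descents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We enumerate pairs of lattice paths in $\Z^2$ by their number of crossings, the sum of their major indices, and the number of descents of each path. Elizalde solved this problem when the two initial points lie on a line of slope $-1$ and only the total number of descents is recorded. We remove every hypothesis on the endpoints, and we separate the two descent numbers. His product formula becomes the first term of an explicit double sum, valid for any number of crossings. In the proof, the exchange of the tails of two paths is replaced by a linear operator on power series in two variables. We also show that the two major indices cannot be separated in the same way, because the enumeration by their difference is not $q$-holonomic.
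\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Background}

Non-intersecting lattice paths are counted by the determinant of Lindstr\"om~\cite{Lin} and Gessel and Viennot~\cite{GV}, which is proved by exchanging the tails of two paths at a common vertex. This exchange creates and destroys turns, so other tools are needed to follow the number of descents or the major index. Using two-rowed arrays (see also~\cite{KM}), Krattenthaler obtained determinants for the total number of turns~\cite{Krat-turns} and for the total major index~\cite{Krat-nonint}. The second of these requires the initial points to lie on a common line of slope $-1$.

For two paths, Elizalde extended these results to any prescribed number of crossings. He first treated the total major index~\cite[Theorem~2.4]{part1}, and then added the total number of descents~\cite[Theorem~2.2]{part2}. To our knowledge, the latter is the most refined enumeration of pairs of paths by crossings in the literature. Both theorems assume that the initial points $(x_1,y_1)$ and $(x_2,y_2)$ satisfy
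\begin{equation}\label{condition}
x_1+y_1=x_2+y_2,
\end{equation}
and that the final points either coincide or lie strictly northwest and southeast of each other. Without condition~\eqref{condition} the formulas are false; see Example~\ref{ex:main}.

Condition~\eqref{condition} and the restriction to the \emph{total} number of descents have the same cause. The known proofs move descents from one path to the other, so a descent at a given point must have the same weight on both paths. This fails if the paths measure positions from different lines, and it also fails if each path has its own descent variable.

In this paper we allow the two weights to differ. We count pairs of paths with four arbitrary endpoints by the number of crossings, the total major index, and the two individual descent numbers. For the relative positions of the endpoints considered in~\cite{part1,part2}, but without~\eqref{condition}, Elizalde's product is replaced by a double sum of similar products (Theorem~\ref{thm:ordered}). All other positions require at most three further summations (Theorem~\ref{thm:general}). The remaining natural refinement would separate the two major indices as well. We prove that it has no formula of this kind, even for non-crossing paths with a common initial point (Theorem~\ref{thm:no}).

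Our proof is algebraic rather than bijective. We keep the classical plan of performing one reflection for each crossing, and we write the generating functions of two-rowed arrays as constant terms. The reflection becomes a change of basis $R$ in a ring of power series, between two bases of the type used in $q$-Lagrange inversion~\cite{Krat-Lagrange}. The main point is that $R$ satisfies simple commutation relations, so any number of reflections can be composed in closed form. The shape of these relations was suggested by the rational maps describing collisions of particles of unequal mass~\cite{Kou} and by conjugation with the quantum dilogarithm~\cite{FK}, although no result from those papers is used.

\subsection{Preliminaries}\label{sec:basic}

All paths have steps $N=(0,1)$ and $E=(1,0)$, and $\P_{A\to B}$ is the set of paths from $A$ to $B$. A \emph{descent}, or \emph{valley}, is the middle vertex of two consecutive steps $EN$. Its \emph{position} is the number of steps before it. We write $\des(P)$ for the number of valleys of $P$, and $\maj(P)$ for the sum of their positions.

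For $A=(x,y)$, let $|A|=x+y$ and $\bar A=(y,x)$. An \emph{antidiagonal} is a line $x+y=n$ with $n\in\Z$. We write $(x,y)\preceq(x',y')$ if $x\le x'$ and $y\ge y'$, and $(x,y)\prec(x',y')$ if both inequalities are strict. We set $\vv=(1,-1)$ and $\NN=\{0,1,2,\dots\}$.

For all $n\in\Z$, define $(a;q)_n$ by $(a;q)_0=1$ and $(a;q)_{n+1}=(1-aq^n)(a;q)_n$, and let $[n]=(1-q^n)/(1-q)$. The $q$-binomial coefficient with entries $m$ and $n$ is $(q;q)_m/((q;q)_n(q;q)_{m-n})$ if $0\le n\le m$, and it is zero otherwise. For $a,b\in\Z$ and $k\ge0$, let
$$F_k(a,b;t)=\sum_{n\ge0}t^nq^{n(n+k)}\qbin{a}{n}\qbin{b}{n+k}.$$
This polynomial vanishes if $a<0$ or $b<k$.

\begin{lemma}[\cite{Mac,FH}]\label{lem:mac}
If $B-A=(a,b)$, then $\sum_{P\in\P_{A\to B}}t^{\des(P)}q^{\maj(P)}=F_0(a,b;t)$.
\end{lemma}

We count crossings as in~\cite{part1,part2}. A maximal common subpath of $P$ and $Q$, possibly a single vertex, is a \emph{crossing} if it contains no endpoint of either path, and each path enters it and leaves it by steps of the same type. The number of crossings is denoted by $\chi(P,Q)$.

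It will be convenient to read crossings from a word. Consider, in increasing order, the \emph{common antidiagonals}, namely those that contain a vertex of $P$ and a vertex of $Q$. For each of them, write $+$ if the vertex of $P$ is northwest of the vertex of $Q$, write $-$ if it is southeast, and write nothing if the two vertices coincide. The result is the \emph{sign word} of $(P,Q)$.

\begin{lemma}\label{lem:sign}
Let $P\in\P_{A_1\to B_1}$ and $Q\in\P_{A_2\to B_2}$.
\begin{enumerate}[(a)]
\item The number of sign changes in the sign word of $(P,Q)$ is $\chi(P,Q)$.
\item Suppose that there is a common antidiagonal. If $A_1\preceq A_2$, then the first one does not contribute a $-$, and if $A_1\prec A_2$, then it contributes a $+$. The same holds for $B_1,B_2$ and the last one.
\end{enumerate}
\end{lemma}

\begin{proof}
The difference between the abscissas of the two vertices changes by at most one from each antidiagonal to the next. Thus the sign can only change across a maximal common subpath containing no endpoint. The sign before such a subpath is $+$ exactly when $P$ enters it by an $E$, and the sign after it is $-$ exactly when $P$ leaves it by an $E$. This proves (a). For (b), note that either $Q$ meets the first common antidiagonal at $A_2$, while $P$ meets it at least as far north as $A_1$, or $P$ meets it at $A_1$, while $Q$ meets it at least as far east as $A_2$. The last common antidiagonal is treated in the same way.
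\end{proof}

Section~\ref{sec:main} contains the statements of our results. In Section~\ref{sec:proofs-ordered} we construct the operator $R$ and prove the basic formula. Section~\ref{sec:proofs-general} extends it to arbitrary endpoints, and Section~\ref{sec:proofs-no} deals with separate major indices.

\section{Main results}\label{sec:main}

For $i=1,2$, fix points $A_i=(x_i,y_i)$ and $B_i=A_i+(a_i,b_i)$ in $\Z^2$. The \emph{weight} of a pair $(P,Q)\in\P_{A_1\to B_1}\times\P_{A_2\to B_2}$ is
$$t_1^{\des(P)}\,t_2^{\des(Q)}\,q^{\maj(P)+\maj(Q)}.$$
Let $H^{\ge r}$ be the total weight of the pairs with $\chi(P,Q)\ge r$. Then $H^{\ge r}-H^{\ge r+1}$ counts pairs with exactly $r$ crossings, and $H^{\ge0}=F_0(a_1,b_1;t_1)F_0(a_2,b_2;t_2)$.

\subsection{Ordered endpoints}

Suppose that $A_1\preceq A_2$, and let
$$\xi=x_2-x_1,\qquad \eta=y_1-y_2,\qquad s_1=t_1q^{\xi},\qquad s_2=t_2q^{\eta}.$$
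Condition~\eqref{condition}, which we do not assume, says that $\xi=\eta$. Define
$$\rho_m(X)=\frac{(-s_1X;q^2)_m}{(-s_2X;q^2)_m},\qquad
\gamma(X)=\frac{(-t_1qX;q)_\xi}{(-t_2qX;q)_\eta},$$
and define coefficients $\lambda_{r,i}$ and $\mu_{r,j}$ by the expansions
\begin{align}
\sum_{i\ge0}\lambda_{2m,i}X^i&=\rho_m(q^2X), &
\sum_{j\ge0}\mu_{2m,j}Y^j&=\frac{1}{\rho_m(qY)},\label{eq:coef-even}\\
\sum_{i\ge0}\lambda_{2m+1,i}X^i&=\frac{1}{\rho_{m+1}(qX)\gamma(X)}, &
\sum_{j\ge0}\mu_{2m+1,j}Y^j&=\rho_m(q^2Y)\gamma(Y).\label{eq:coef-odd}
\end{align}
By the $q$-binomial theorem, each of these coefficients is a single sum (for even $r$) or a triple sum (for odd $r$) of products of monomials and Gaussian binomial coefficients. For $r\ge0$, let
\begin{equation}\label{eq:g}
g_r=q^{r^2}s_1^{\lceil r/2\rceil}s_2^{\lfloor r/2\rfloor}
\sum_{i,j\ge0}q^{\binom{i+j}{2}+r(i+j)}\,\lambda_{r,i}\,\mu_{r,j}\,\Pi_{r,i,j},
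\end{equation}
where, writing $k=r+i+j$,
$$\Pi_{r,i,j}=\begin{cases}
F_k(a_1-i,\,b_1+i;\,t_1)\;F_k(b_2-j,\,a_2+j;\,t_2)&\text{if $r$ is even},\\
F_k(a_2+\eta-i,\,b_2-\eta+i;\,t_2)\;F_k(b_1+\xi-j,\,a_1-\xi+j;\,t_1)&\text{if $r$ is odd}.
\end{cases}$$
Only finitely many terms of~\eqref{eq:g} are nonzero. When $A_2\preceq A_1$, we write $\bar g_r$ for the polynomial obtained by interchanging $(A_1,B_1,t_1)$ and $(A_2,B_2,t_2)$ in this definition.

\begin{theorem}\label{thm:ordered}
Let $m,r\ge0$.
\begin{enumerate}[I.]
\item If $A_1\prec A_2$ and $B_2\prec B_1$, then $H^{\ge2m+1}=H^{\ge2m}=g_{2m}$.
\item If $A_1\prec A_2$ and $B_1\prec B_2$, then $H^{\ge2m+2}=H^{\ge2m+1}=g_{2m+1}$.
\item If $A_1\prec A_2$ and $B_1=B_2$, then $H^{\ge r}=g_r$.
\item If $A_1=A_2$ and $B_1\prec B_2$, then $H^{\ge2m}=\bar g_{2m}$ and $H^{\ge2m+1}=g_{2m+1}$.
\item If $A_1=A_2$, $B_1=B_2$ and $r\ge1$, then $H^{\ge r}=\sum_{j\ge1}(-1)^{j-1}(g_{r+j}+\bar g_{r+j})$.
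\end{enumerate}
\end{theorem}

If $\xi=\eta$ and $t_1=t_2=t$, then $\rho_m=\gamma=1$, and $g_r$ reduces to the single product $t^rq^{r(r+\xi)}\Pi_{r,0,0}$. This special case of Theorem~\ref{thm:ordered} is \cite[Theorem~2.2]{part2}.

\begin{example}\label{ex:main}
Let $A_1=(0,1)$, $A_2=(2,0)$ and $B_1=B_2=(3,3)$, so that $\xi=2$ and $\eta=1$. For $r=1$, the nonzero terms in~\eqref{eq:g} have $i=0$ and $j\le1$, and $\mu_{1,1}=t_1(q+q^2)-t_2q$. Therefore
$$H^{\ge1}=t_1q^3\bigl((1+q)(1+t_2q^2)+q\mu_{1,1}\bigr)=t_1q^3\,(1+q+t_1q^2+t_1q^3+t_2q^3).$$
The first four terms come from $Q=NNNE$, with $P$ equal to $EEENN$, $NEEEN$, $ENEEN$ and $EENEN$. The last one comes from $Q=NNEN$ and $P=EEENN$. The product in~\cite{part2}, used outside of its hypothesis, would give $tq^3(1+q+tq^2+tq^3+tq^4)$.
\end{example}

\subsection{Arbitrary endpoints}

Theorem~\ref{thm:ordered} follows from a single statement, which also allows endpoints in a common row or column. Let $\pi_r$ be the alternating word ${-}{+}{-}{+}\cdots$ of length $r$. Let $K_r$ be the total weight of the pairs whose sign word contains $\pi_r$ as a (not necessarily consecutive) subsequence. Define $\bar K_r$ in the same way using ${+}{-}{+}{-}\cdots$.

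\begin{theorem}\label{thm:K}
Let $A_1\preceq A_2$ and $r\ge0$. Suppose that $r$ is even and $B_2\preceq B_1$, or that $r$ is odd and $B_1\preceq B_2$. Then $K_r=g_r$.
\end{theorem}

For instance, if $A_1\preceq A_2$ and $B_1\preceq B_2$, then $H^{\ge0}-g_1$ counts the pairs where $P$ is never strictly southeast of $Q$. After translating $Q$ by $\vv$, these are the non-intersecting pairs. So, for two paths, the total major index of non-intersecting paths can be tracked without the hypothesis made in~\cite{Krat-nonint}.

The next theorem assumes nothing about the endpoints. Let $n_0=\max(|A_1|,|A_2|)$ and $n_1=\min(|B_1|,|B_2|)$.

\begin{theorem}\label{thm:general}
For all $A_1,A_2,B_1,B_2\in\Z^2$ and $r\ge1$,
\begin{equation}\label{eq:alt}
H^{\ge r}=\sum_{j\ge1}(-1)^{j-1}\bigl(K_{r+j}+\bar K_{r+j}\bigr).
\end{equation}
Let $p\ge2$. If $n_1<n_0+2$, then $K_p=\bar K_p=0$. Otherwise, each of $K_p$ and $\bar K_p$ is a sum, over lattice points $U,V$ with $|U|=n_0$ and $|V|=n_1$, of at most $16$ terms, which are obtained explicitly by applying Lemma~\ref{lem:cut} once at each end. Each term is a product of a sign, at most two factors $t_iq^e-1$, two polynomials $F_0$, and one polynomial $g_{p'}$ or $\bar g_{p'}$ with $p-2\le p'\le p$, taken at new endpoints and with $t_1,t_2$ multiplied by powers of $q$.
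\end{theorem}

Here $g_0$ is the product of two polynomials $F_0$, whatever the endpoints. Thus, in every case, $H^{\ge r}$ is given by a number of nested summations that is bounded independently of $r$ and of the endpoints.

\subsection{Separate major indices}

A sequence $f_k\in\Q(q)$ is \emph{$q$-holonomic} if it satisfies a nontrivial linear recurrence whose coefficients are polynomials in $q$ and $q^k$. For functions of several integer variables we refer to the survey of Garoufalidis and L\^e~\cite{GL}, from which we need only the following facts. The functions $(-1)^n$, the powers of $q$ with quadratic exponents, and the $q$-binomial coefficients are $q$-holonomic. The class is closed under sums, products, integer affine substitutions, the substitution $q\mapsto q^c$ for a nonzero integer $c$, and summation over a variable in which the support is finite~\cite[Section~5]{GL}.

\begin{theorem}\label{thm:no}
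For $a,n\ge0$, let $M_{a,n}=\sum q^{\maj(Q)-\maj(P)}$, where the sum is over all $P\in\P_{(0,0)\to(a,n+1)}$ and $Q\in\P_{(0,0)\to(a+1,n)}$ with $\chi(P,Q)=0$, $\des(P)=n+1$ and $\des(Q)=n$. The function $(a,n)\mapsto M_{a,n}$ is not $q$-holonomic.
\end{theorem}

Suppose that we replace $q^{\maj(P)+\maj(Q)}$ by $q_1^{\maj(P)}q_2^{\maj(Q)}$ in the definition of $H^{\ge r}$. Then its coefficients in $t_1,t_2$ are no longer finite multiple sums, of fixed depth, of products of signs, powers of $q_1,q_2$ with quadratic exponents, and Gaussian binomial coefficients with affine entries whose bases are nonzero powers of $q_1$ or of $q_2$. Indeed, setting $q_1=1/q$ and $q_2=q$ in such a formula would contradict Theorem~\ref{thm:no}.

\section{Proofs for ordered endpoints}\label{sec:proofs-ordered}

In this section $A_1\preceq A_2$, and we translate the plane so that $A_1=(-\xi,0)$ and $A_2=(0,-\eta)$. For any path $P$, let $\wt_s(P)$ be the product of $sq^{|Z|}$ over the valleys $Z$ of $P$. The weight of a pair starting at $A_1,A_2$ is then $\wt_{s_1}(P)\wt_{s_2}(Q)$.

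We work over the field $\KK=\Q(q,s_1,s_2)$. The two paths will exchange roles at every crossing, so we let $(s,t)$ stand for either $(s_1,s_2)$ or $(s_2,s_1)$. We omit the superscript $s,t$ when it is clear.

\subsection{Constant terms}

For $(x,y)\in\Z^2$, let
$$\psi^s_{(x,y)}(w)=(-sqw;q)_x\,(-1/w;q)_y,$$
expanded as a Laurent series at $w=0$. It equals $w^{-y}$ times a unit of $\KK[[w]]$.

\begin{lemma}\label{lem:ct}
Let $A=(x,y)$, $B=A+(a,b)$ and $k\ge0$. If $a\ge0$ or $b<k$, then
$$[w^0]\,w^k\,\frac{\psi^s_B(w)}{\psi^s_A(w)}=q^{ky+\binom k2}F_k(a,b;sq^{|A|}).$$
\end{lemma}

\begin{proof}
If $b<k$, both sides vanish. Otherwise $a,b\ge0$, and the quotient is $(-sq^{x+1}w;q)_a(-q^y/w;q)_b$. By the $q$-binomial theorem, the left-hand side is
$$\sum_{n\ge0}s^nq^{n(x+1)+\binom n2+(n+k)y+\binom{n+k}{2}}\qbin an\qbin{b}{n+k}.$$
Now use that $n+\binom n2+\binom{n+k}2=n(n+k)+\binom k2$.
\end{proof}

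For two paths we use two variables, and we transpose the coordinates of the second path. Define
$$\Omega^{s,t}_{U,V}=\frac{1}{\psi^s_U(w)\,\psi^t_{\bar V}(z)},\qquad
\langle\phi\rangle^{s,t}_{U',V'}=[w^0z^0]\,\frac{\phi}{\Omega^{s,t}_{U',V'}}.$$

\begin{lemma}\label{lem:ct2}
Let $U=(x,y)\preceq V=(x',y')$ and $V'\preceq U'$. Write $U'-U=(a,b)$ and $V'-V=(a',b')$. If $i,j\ge0$ and $k\ge i+j$, then
$$\bigl\langle (wz)^k\,\Omega_{U+i\vv,V-j\vv}\bigr\rangle_{U',V'}
=q^{k(x'+y+k-i-j-1)}F_k(a-i,b+i;sq^{|U|})\,F_k(b'-j,a'+j;tq^{|V|}).$$
In particular, $\langle\Omega_{U,V}\rangle_{U',V'}$ is the sum of $\wt_s(P)\wt_t(Q)$ over $\P_{U\to U'}\times\P_{V\to V'}$.
\end{lemma}

\begin{proof}
The left-hand side is the product of a constant term in $w$ and a constant term in $z$. If $b+i<k$ or $a'+j<k$, both sides vanish. Otherwise, since the hypotheses give $a\ge a'$ and $b'\ge b$, both $a-i$ and $b'-j$ are at least $k-i-j\ge0$, and Lemma~\ref{lem:ct} applies to both factors. The last statement is the case $i=j=k=0$, by Lemma~\ref{lem:mac}.
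\end{proof}

\subsection{First passages and the operator $R$}

Call a pair of points $(U,V)$ \emph{admissible} if $U\preceq V$, the ordinate of $U$ is nonnegative, and the abscissa of $V$ is nonnegative. In this case $\Omega_{U,V}\in\KK[[w,z]]$. The \emph{order} of a power series is the least total degree of its terms, and infinite sums and continuity refer to the corresponding topology.

For admissible $(U,V)$ and a point $Z$, let $p^{s,t}_{U,V}(Z)$ be the sum of $\wt_s(PE)\wt_t(QN)$ over the pairs $(P,Q)\in\P_{U\to Z}\times\P_{V\to Z}$ whose sign word contains no $-$. It vanishes unless $Z\in\NN^2$. By Lemma~\ref{lem:sign}(b), these pairs $(PE,QN)$ are exactly the pairs that start at $U,V$ and are stopped on the antidiagonal of their first $-$.

\begin{lemma}\label{lem:stop}
If $(U,V)$ is admissible, then
$$\Omega_{U,V}=\sum_{Z\in\NN^2}p_{U,V}(Z)\,\bigl(\Omega_{Z,Z+N}-\Omega_{Z+N,Z+N}\bigr).$$
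\end{lemma}

\begin{proof}
We use a formal version of optional stopping. The function $f(Z)=1/\psi^s_Z(w)$ satisfies
\begin{equation}\label{eq:rec}
f(Z)=f(Z+E)+f(Z+N)+(sq^{|Z|+1}-1)f(Z+E+N).
\end{equation}
Indeed, for $Z=(c,d)$, dividing by $f(Z+E+N)$ turns this into
$$(1+sq^{c+1}w)(1+q^d/w)=(1+q^d/w)+(1+sq^{c+1}w)+sq^{c+d+1}-1.$$
For a path $P$ ending at $Z$, let
$$f[P]=\wt_s(P)\cdot\begin{cases}
f(Z)&\text{if $P$ has no steps or ends with $N$},\\
f(Z-E)-f(Z-E+N)&\text{if $P$ ends with $E$}.\end{cases}$$
Then $f[P]=f[PE]+f[PN]$. This is immediate in the first case, and it is~\eqref{eq:rec} at $Z-E$ in the second. Since~\eqref{eq:rec} is symmetric in $E$ and $N$, it also holds for $h(Z)=1/\psi^t_{\bar Z}(z)$ with $t$ in place of $s$. Defining $h[Q]$ by the same rule, we get $h[Q]=h[QE]+h[QN]$.

Start from $\Omega_{U,V}=f(U)h(V)$. Use these identities to extend one path until both end on the same antidiagonal. Then extend both paths one step at a time, leaving a pair unchanged once its sign word contains a $-$. A stopped pair $(PE,QN)$, with $P$ and $Q$ ending at $Z$, contributes
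$$\wt_s(PE)\wt_t(QN)\,\bigl(f(Z)-f(Z+N)\bigr)\,h(Z+N).$$
A pair that is not stopped when it reaches $x+y=n$ ends at points $(c,d)\preceq(c',d')$ of this line. Its contribution has order at least $d+c'-1\ge n-1$. Letting $n\to\infty$ proves the lemma.
\end{proof}

Let $\cL^{s,t}$ and $\cL^{t,s}$ be two copies of $\KK[[w,z]]$. For $Z=(c,d)\in\NN^2$, the series $\Omega^{s,t}_{Z,Z}$ is $w^dz^c$ times a unit. Hence every element of $\cL^{s,t}$ has a unique expansion as an infinite linear combination of these series. We define a continuous linear map
$$R^{s,t}:\cL^{s,t}\to\cL^{t,s},\qquad R^{s,t}\,\Omega^{s,t}_{Z,Z}=\Omega^{t,s}_{Z,Z}\quad(Z\in\NN^2).$$
Its inverse is $R^{t,s}$. The operator that performs one reflection is
$$I^{s,t}=sq\,z\,R^{s,t}\,w,$$
where $w$ and $z$ act by multiplication. Let $I^{s,t}_0$ be the identity, and let $I^{s,t}_r=I^{t,s}_{r-1}I^{s,t}$ for $r\ge1$.

Let $K^{s,t}_r(U,V;U',V')$ be the sum of $\wt_s(P)\wt_t(Q)$ over the pairs in $\P_{U\to U'}\times\P_{V\to V'}$ whose sign word contains $\pi_r$.

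\begin{lemma}\label{lem:reflect}
If $(U,V)$ is admissible, then
$$K^{s,t}_r(U,V;U',V')=\begin{cases}
\bigl\langle I^{s,t}_r\,\Omega^{s,t}_{U,V}\bigr\rangle^{s,t}_{U',V'}&\text{if $r$ is even and $V'\preceq U'$},\\[1mm]
\bigl\langle I^{s,t}_r\,\Omega^{s,t}_{U,V}\bigr\rangle^{t,s}_{V',U'}&\text{if $r$ is odd and $U'\preceq V'$}.
\end{cases}$$
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being Lemma~\ref{lem:ct2}. Let $r\ge1$. For $Z=(c,d)$, the definition of $\psi$ gives
$$\Omega^{s,t}_{Z,Z+N}-\Omega^{s,t}_{Z+N,Z+N}=\frac{q^d}{w}\,\Omega^{s,t}_{Z+N,Z+N},\qquad
\Omega^{t,s}_{Z+N,Z}-\Omega^{t,s}_{Z+N,Z+N}=sq^{d+1}z\,\Omega^{t,s}_{Z+N,Z+N}.$$
So $I^{s,t}$ maps the first difference to the second, and Lemma~\ref{lem:stop} implies that
\begin{equation}\label{eq:I-rec}
I^{s,t}\,\Omega^{s,t}_{U,V}=\sum_Zp^{s,t}_{U,V}(Z)\,\bigl(\Omega^{t,s}_{Z+N,Z}-\Omega^{t,s}_{Z+N,Z+N}\bigr).
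\end{equation}
We claim that the generating functions satisfy the matching recurrence
\begin{multline}\label{eq:K-rec}
K^{s,t}_r(U,V;U',V')\\
=\sum_Zp^{s,t}_{U,V}(Z)\,\bigl(K^{t,s}_{r-1}(Z+N,Z;V',U')-K^{t,s}_{r-1}(Z+N,Z+N;V',U')\bigr).
\end{multline}

Given a pair $(P,Q)$ whose sign word contains a $-$, let $Z$ be the common vertex just before the first $-$. Let $P'$ be the part of $P$ starting at $Z$, which begins with $E$, and let $Q'$ be the part of $Q$ starting at $Z+N$. Neither path is cut at a valley, so the weight factors. The sign word of $(P,Q)$ contains $\pi_r$ if and only if the sign word of $(Q',P')$ contains $\pi_{r-1}$.

The difference in~\eqref{eq:K-rec} counts the pairs $(Q',P')$ with this last property in which $P'$ does not begin with $N$. It remains to exclude the possibility that $P'$ has no steps. In that case $Z=U'$ and the sign word of $(Q',P')$ is empty, so $r=1$. But then $U'\preceq V'$, and there is no path $Q'$ from $U'+N$ to $V'$. This proves~\eqref{eq:K-rec}.

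The pairs $(Z+N,Z)$ and $(Z+N,Z+N)$ are admissible, so the induction hypothesis applies to the right-hand side of~\eqref{eq:K-rec}. The lemma now follows from~\eqref{eq:I-rec}, because $I^{t,s}_{r-1}$ is continuous and each functional $\langle\cdot\rangle$ vanishes on series of large order.
\end{proof}

If $s_1$ is set equal to $s_2$, then $R$ becomes the identity and $I_r$ becomes multiplication by $(s_1qwz)^r$. Lemmas~\ref{lem:ct2} and~\ref{lem:reflect} then give Elizalde's product. Our next task is to compute $I_r$ in general.

\subsection{The operators $X$ and $Y$}

On $\cL^{s,t}$, define
$$(X\phi)(w,z)=z\,\frac{1+qw}{1+sqw}\,\phi(qw,z),\qquad
(Y\phi)(w,z)=w\,\frac{1+qz}{1+tqz}\,\phi(w,qz).$$
We use the same letters for the operators on $\cL^{t,s}$, where $s$ and $t$ are interchanged. Both operators raise the order, so they can be substituted into formal power series. Directly from the definitions,
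\begin{equation}\label{eq:comm}
XY=YX,\qquad Xw=qwX,\qquad Xz=zX,\qquad Yz=qzY,\qquad Yw=wY.
\end{equation}
We also have $\psi^s_U(qw)=\frac{1+qw}{qw(1+sqw)}\,\psi^s_{U+\vv}(w)$. Therefore $X\Omega_{U,V}=qwz\,\Omega_{U+\vv,V}$ and $Y\Omega_{U,V}=qwz\,\Omega_{U,V-\vv}$, and by iteration
\begin{equation}\label{eq:shift}
X^iY^j\,\Omega_{U,V}=q^{\binom{i+j+1}{2}}(wz)^{i+j}\,\Omega_{U+i\vv,V-j\vv}.
\end{equation}

The next lemma is the key step.

\begin{lemma}\label{lem:key}
The map $R=R^{s,t}$ satisfies
$$RX=XR,\qquad RY=YR,\qquad Rw=\frac{1+tX}{1+sX}\,wR,\qquad Rz=\frac{1+sY}{1+tY}\,zR.$$
\end{lemma}

\begin{proof}
Let $Z=(c,d)$ and $B=Z+(a,b)$ be in $\NN^2$, and let $\sigma=sq^{|Z|}$ and $\tau=tq^{|Z|}$. By Lemma~\ref{lem:ct2},
$$\langle\Omega_{Z,Z}\rangle_{B,B}=F_0(a,b;\sigma)F_0(a,b;\tau).$$
This is symmetric in $s$ and $t$, it vanishes unless $a,b\ge0$, and it equals $1$ if $B=Z$. By symmetry and triangularity, $R\phi=\phi'$ holds if and only if $\langle\phi\rangle^{s,t}_{B,B}=\langle\phi'\rangle^{t,s}_{B,B}$ for all $B\in\NN^2$. Two continuous linear maps agree if they agree on every $\Omega_{Z,Z}$. So the identities $RX=XR$ and $R(1+sX)w=(1+tX)wR$ will follow if we show that
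$$\langle X\Omega_{Z,Z}\rangle_{B,B}\qquad\text{and}\qquad\langle(1+sX)w\,\Omega_{Z,Z}\rangle_{B,B}$$
are symmetric in $s$ and $t$.

By~\eqref{eq:shift} and Lemma~\ref{lem:ct2}, the first expression is $q^{c+d}F_1(a-1,b+1;\sigma)F_1(b,a;\tau)$. It vanishes unless $a\ge1$ and $b\ge0$. In that case, comparing coefficients gives
$$F_1(a-1,b+1;\sigma)=\frac{[b+1]}{[a]}\,F_1(b,a;\sigma),$$
and the symmetry follows.

For the second expression, write $(1+sX)w\,\Omega_{Z,Z}=w\,\Omega_{Z,Z}+sq^2w^2z\,\Omega_{Z+\vv,Z}$. If $b\le0$ or $a<0$, both terms contribute zero. If $a=0$ and $b\ge1$, they contribute $q^d[b]$ and $0$. If $a,b\ge1$, Lemma~\ref{lem:ct} shows that the expression is $q^d$ times
$$F_1(a,b;\sigma)F_0(b,a;\tau)+q\sigma\,F_2(a-1,b+1;\sigma)F_1(b,a;\tau).$$
The coefficient of $\sigma^n\tau^m$ in this polynomial is
\begin{multline*}
q^{n^2+m^2}\qbin bm\left(q^n\qbin an\qbin b{n+1}\qbin am+q^m\qbin{a-1}{n-1}\qbin{b+1}{n+1}\qbin a{m+1}\right)\\
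=q^{n^2+m^2}\qbin an\qbin bn\qbin am\qbin bm
\left(\frac{q^n[b-n]}{[n+1]}+\frac{[n][b+1]\,q^m[a-m]}{[a][n+1][m+1]}\right).
\end{multline*}
Since $q^{n+1}[b-n]=[b+1]-[n+1]$, $q^m[a-m]=[a]-[m]$ and $[m+1]=1+q[m]$, the last factor equals
$$\frac{[b+1]}{[n+1][m+1]}\left(\frac1q+[n]+[m]-\frac{[n][m]}{[a]}\right)-\frac1q,$$
which is symmetric in $n$ and $m$. This proves the first and third identities of the lemma.

Finally, exchanging $w$ and $z$ sends $\Omega^{s,t}_{Z,Z}$ to $\Omega^{t,s}_{\bar Z,\bar Z}$. Hence it conjugates $R^{t,s}$ to $R^{s,t}$, and it conjugates $X$ on either copy of $\KK[[w,z]]$ to $Y$ on the other copy. The first and third identities for $R^{t,s}$ thus give the second and fourth for $R^{s,t}$.
\end{proof}

From now on, $R=R^{s_1,s_2}$ and $\rho(X)=\rho_1(X)=(1+s_1X)/(1+s_2X)$, so that
\begin{equation}\label{eq:Rwz}
Rw=\rho(X)^{-1}wR,\qquad Rz=\rho(Y)\,zR.
\end{equation}
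For odd $r$, we also need to know how $R$ acts on the initial series. Let $A_1'=(0,-\xi)$ and $A_2'=(-\eta,0)$.

\begin{lemma}\label{lem:source}
We have
$$R\,\Omega^{s_1,s_2}_{A_1,A_2}=\frac{\gamma(Y)}{\gamma(X)}\,\Omega^{s_2,s_1}_{A_2',A_1'}.$$
\end{lemma}

\begin{proof}
Keep $s_1,s_2$ fixed, and let $\alpha(w)=\prod_{i=0}^{\xi-1}(1+s_1q^{-i}w)$ and $\beta(w)=\prod_{j=0}^{\eta-1}(1+s_2q^{-j}w)$. Then $\gamma=\alpha/\beta$, and the two series in the statement are $\phi=\alpha(w)\beta(z)$ and $\phi'=\beta(w)\alpha(z)$. If $\xi=\eta=0$, the claim is that $R1=1$, which holds by definition. The claim is symmetric under interchanging $(w,X,s_1,\xi)$ with $(z,Y,s_2,\eta)$, so it is enough to pass from $(\xi,\eta)$ to $(\xi+1,\eta)$.

Let $\sigma=s_1q^{-\xi}$ and $\tau=s_2q^{-\eta}$. Increasing $\xi$ multiplies $\alpha(w)$ by $1+\sigma w$. We have
\begin{equation}\label{eq:telescope}
\frac{\alpha(qw)}{\alpha(w)}=\frac{1+s_1qw}{1+\sigma qw},\qquad
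\frac{\beta(qw)}{\beta(w)}=\frac{1+s_2qw}{1+\tau qw},\qquad
\frac{\gamma(X)}{\gamma(X/q)}=\rho(X)\,\frac{1+\tau X}{1+\sigma X}.
\end{equation}
The first two of these give, in $\cL^{s_2,s_1}$,
$$(1+\tau qw)X\phi'=z(1+qw)\phi',\qquad Y(1+\sigma z)\phi'=w(1+qz)\phi'.$$
Using $Xw=qwX$, we deduce that
\begin{equation}\label{eq:step}
\bigl(1+\sigma X+\sigma(1+\tau X)w\bigr)\phi'=\bigl(1+\sigma(w+z+qwz)\bigr)\phi'=(1+\sigma Y)(1+\sigma z)\phi'.
\end{equation}
Now apply~\eqref{eq:Rwz} and the induction hypothesis, then the relation $w\,\gamma(X)^{-1}=\gamma(X/q)^{-1}w$ together with~\eqref{eq:telescope}, and finally~\eqref{eq:step}:
\begin{align*}
R(1+\sigma w)\phi&=\bigl(1+\sigma\rho(X)^{-1}w\bigr)\frac{\gamma(Y)}{\gamma(X)}\,\phi'
=\frac{\gamma(Y)}{\gamma(X)}\left(1+\sigma\,\frac{1+\tau X}{1+\sigma X}\,w\right)\phi'\\
&=\frac{\gamma(Y)(1+\sigma Y)}{\gamma(X)(1+\sigma X)}\,(1+\sigma z)\phi'.
\end{align*}
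This is the claim for $(\xi+1,\eta)$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:K} and~\ref{thm:ordered}}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
Write $I=I^{s_1,s_2}=s_1q\,zRw$ and $I'=I^{s_2,s_1}=s_2q\,zR^{-1}w$. By~\eqref{eq:comm} and~\eqref{eq:Rwz},
$$I'I=s_1s_2q^2\,z\,\rho(X)\,w\,\rho(Y)^{-1}zw=s_1s_2q^2\,(wz)^2\,\frac{\rho(q^2X)}{\rho(qY)}.$$
Moving $(wz)^2$ to the left of a series in $X$ and $Y$ multiplies both arguments by $q^2$. Since $\rho_m(X)=\rho(X)\rho(q^2X)\cdots\rho(q^{2m-2}X)$, we obtain
$$(I'I)^m=(s_1s_2q^2)^m\,(wz)^{2m}\,\frac{\rho_m(q^2X)}{\rho_m(qY)}.$$
The same formula holds for $(II')^m$, with $\rho_m$ replaced by $1/\rho_m$. Multiplying it on the right by $I=s_1q\,wz\,\rho(qX)^{-1}R$ gives
$$(II')^mI=s_1^{m+1}s_2^m\,q^{2m+1}\,(wz)^{2m+1}\,\frac{\rho_m(q^2Y)}{\rho_{m+1}(qX)}\,R.$$
Using Lemma~\ref{lem:source} and the definitions~\eqref{eq:coef-even} and~\eqref{eq:coef-odd}, we conclude that
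\begin{equation}\label{eq:Ir}
I^{s_1,s_2}_r\,\Omega^{s_1,s_2}_{A_1,A_2}
=q^r s_1^{\lceil r/2\rceil}s_2^{\lfloor r/2\rfloor}\sum_{i,j\ge0}\lambda_{r,i}\,\mu_{r,j}\,(wz)^rX^iY^j\,\Omega^{s,t}_{U,V},
\end{equation}
where $(s,t,U,V)$ is $(s_1,s_2,A_1,A_2)$ for even $r$, and $(s_2,s_1,A_2',A_1')$ for odd $r$.

Let $(U',V')$ be $(B_1,B_2)$ for even $r$, and $(B_2,B_1)$ for odd $r$. By Lemma~\ref{lem:reflect}, applying $\langle\cdot\rangle^{s,t}_{U',V'}$ to~\eqref{eq:Ir} gives $K_r$. In both cases $U\preceq V$ and $V'\preceq U'$, the ordinate of $U$ is $0$, and the abscissa of $V$ is $0$. Moreover $s_iq^{|A_i|}=s_iq^{|A_i'|}=t_i$, and
$$B_2-A_2'=(a_2+\eta,\,b_2-\eta),\qquad B_1-A_1'=(a_1-\xi,\,b_1+\xi).$$
Hence~\eqref{eq:shift} and Lemma~\ref{lem:ct2} give, with $h=i+j$,
$$\bigl\langle(wz)^rX^iY^j\,\Omega_{U,V}\bigr\rangle_{U',V'}=q^{\binom{h+1}{2}+(r+h)(r-1)}\,\Pi_{r,i,j}.$$
Since $r+\binom{h+1}2+(r+h)(r-1)=r^2+\binom h2+rh$, we get $K_r=g_r$.
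\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ordered}]
We use Lemma~\ref{lem:sign}. In Cases I, II and III, a nonempty sign word begins with $+$. So $\chi(P,Q)\ge r$ holds exactly when the sign word contains $\pi_r$, and $H^{\ge r}=K_r$. In Case~I, if the paths exist, then each $B_i$ is weakly northeast of each $A_j$. Thus there is a common antidiagonal, the sign word ends with $-$, and $\chi(P,Q)$ is odd. In Case~II, the sign word is empty or ends with $+$, so $\chi(P,Q)$ is even. Theorem~\ref{thm:K} now gives these three cases.

In Case~IV, the sign word ends with $+$. So $\chi(P,Q)\ge r$ holds exactly when it contains the alternating word of length $r$ that ends with $-$. Hence $H^{\ge2m+1}=K_{2m+1}$ and $H^{\ge2m}=\bar K_{2m}$. We apply Theorem~\ref{thm:K}, after interchanging the two paths in the second formula.

For Case~V, we prove~\eqref{eq:alt} for arbitrary endpoints, by the same telescoping as in~\cite{part2}. Let $p\ge2$. The sign word contains both alternating words of length $p$ if $\chi(P,Q)\ge p$, exactly one of them if $\chi(P,Q)=p-1$, and neither otherwise. Therefore $K_p+\bar K_p=H^{\ge p-1}+H^{\ge p}$. Since $H^{\ge p}=0$ for large $p$, this implies~\eqref{eq:alt}. In Case~V, Theorem~\ref{thm:K} evaluates every term.
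\end{proof}

\section{Proofs for arbitrary endpoints}\label{sec:proofs-general}

We now cut off the parts of the paths that lie outside the common antidiagonals. Some care is needed because a path may be cut at a valley.

\subsection{Cutting at an antidiagonal}

In this section, let $s_i=t_iq^{-|A_i|}$. We give every pair of paths the weight $\wt_{s_1}(P)\wt_{s_2}(Q)$, whatever its endpoints. For an alternating word $\pi$, let $K_\pi(U_1,U_2)$ be the total weight of the pairs in $\P_{U_1\to B_1}\times\P_{U_2\to B_2}$ whose sign word contains $\pi$.

We say that the initial points $U_1,U_2$ are \emph{adapted} to $\pi$ if $\pi$ is empty, or $\pi$ begins with $-$ and $U_1\preceq U_2$, or $\pi$ begins with $+$ and $U_2\preceq U_1$. Adapted final points are defined in the same way, using the last letter of $\pi$. If both are adapted, then $K_\pi(U_1,U_2)$ is known. It is given by Lemma~\ref{lem:mac} if $\pi$ is empty. Otherwise it is given by Theorem~\ref{thm:K} with $t_i$ replaced by $s_iq^{|U_i|}$, after interchanging the paths if $\pi$ begins with $+$.

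The next lemma makes the initial points adapted. We state it for a word $\pi$ consisting of a $-$ followed by a word $\pi'$; for words beginning with $+$, interchange the paths. Choose $i\in\{1,2\}$ with $|A_i|\le|A_{3-i}|=n_0$. For $U=A_i+(a,b)$, let $W(U)=F_0(a,b;t_i)$, which is the total weight of $\P_{A_i\to U}$. Let $(U_1,U_2)$ and $(U_1^*,U_2^*)$ be obtained from $(A_1,A_2)$ by replacing $A_i$ with $U$ and with $U+N$, respectively.

\begin{lemma}\label{lem:cut}
If $n_1>n_0$, then
$$K_\pi(A_1,A_2)=\sum_{|U|=n_0}\Bigl(W(U)\,S(U)+(s_iq^{n_0}-1)\,W(U-E)\,S^*(U)\Bigr),$$
where $S$ and $S^*$ are given as follows.
\begin{enumerate}[(a)]
\item If $U_2\prec U_1$, then $S(U)=K_{\pi'}(U_1,U_2)$ and $S^*(U)=K_{\pi'}(U_1^*,U_2^*)$.
\item If $U_1\prec U_2$, or if $U_1=U_2$ and $i=1$, then $S(U)=K_{\pi}(U_1,U_2)$ and $S^*(U)=K_{\pi}(U_1^*,U_2^*)$.
\item If $U_1=U_2$ and $i=2$, then $S(U)=K_\pi(U,U)$ and
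$$S^*(U)=K_{\pi}(U+N,U+N)+K_{\pi'}(U,U+N)-K_{\pi'}(U+N,U+N).$$
\end{enumerate}
In each of these terms, the initial points are adapted to the word.
\end{lemma}

\begin{proof}
Cut the $i$th path at its vertex $U$ with $|U|=n_0$. Discarding the first part does not change the sign word. The weight of the path is the product of the weights of its two parts, with an extra factor $s_iq^{n_0}$ if the first part ends with $E$ and the second begins with $N$. The first parts that end with $E$ have total weight $W(U-E)$. So the formula holds with $S(U)=K_\pi(U_1,U_2)$, and with $S^*(U)$ equal to the contribution to $S(U)$ of the pairs whose $i$th path begins with $N$. Deleting this $N$ removes from the sign word the letter, if any, that comes from the line $x+y=n_0$.

In case (a), this letter is a $-$. The word $\pi'$ is empty or begins with $+$. So the sign word contains $\pi$ if and only if it contains $\pi'$, and the latter property is unaffected by removing the initial $-$. In case (b), the letter is a $+$ or is absent, so it is irrelevant to containing $\pi$.

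In case (c), the letter is absent, so $S^*(U)=K_\pi(U,U+N)$. The pairs where $P$ begins with $N$ contribute $K_\pi(U+N,U+N)$. In the other pairs, $P$ begins with $E$ because $n_1>n_0$. Their sign word begins with $-$, so we may replace $\pi$ by $\pi'$, and they contribute $K_{\pi'}(U,U+N)-K_{\pi'}(U+N,U+N)$.

The last assertion holds because $U+N\preceq U$, and because adding $N$ to either one of two points related by $\prec$ leaves them related by $\preceq$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

Equation~\eqref{eq:alt} was proved at the end of Section~\ref{sec:proofs-ordered}. A sign change needs three common antidiagonals, so $K_p=\bar K_p=0$ if $p\ge2$ and $n_1<n_0+2$.

Suppose that $n_1\ge n_0+2$. Lemma~\ref{lem:cut} writes $K_p$ or $\bar K_p$ as a sum over $U$ of at most four terms. In each term, the word has length $p$ or $p-1$, and the initial points are adapted and satisfy $x+y\le n_0+1<n_1$.

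To treat the final points we use, as in~\cite{part2}, the reflection $(x,y)\mapsto(-y,-x)$, and we traverse the reflected paths backwards. This sends valleys to valleys, preserves $\preceq$, and reverses the sign word. It also preserves $\wt_s$ if $q$ is replaced by $1/q$. Lemma~\ref{lem:cut} therefore applies to the final points of each term. Reflecting back, if the $j$th path is the one that is cut, at the point $V$ with $|V|=n_1$, then the two coefficients in the lemma become the total weight of $\P_{V\to B_j}$, and $s_jq^{n_1}-1$ times the total weight of $\P_{V+N\to B_j}$. Both total weights are polynomials $F_0$, by Lemma~\ref{lem:mac}.

Each term is thus replaced by a sum over $V$ of at most four terms with adapted final points. At most the last letter of the word is deleted, so the initial points remain adapted. Theorem~\ref{thm:K}, or Lemma~\ref{lem:mac} if the word has become empty, evaluates all the resulting terms.\qed

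\section{Proofs for separate major indices}\label{sec:proofs-no}

A \emph{Dyck path} of length $2k$ is a sequence $h_0,h_1,\dots,h_{2k}$ of nonnegative integers with $h_0=h_{2k}=0$ and $|h_{p}-h_{p-1}|=1$. Let $D_k$ be the sum of $q^{h_0+\dots+h_{2k}}$ over these sequences. Up to normalization, these are the $q$-Catalan numbers of Carlitz and Riordan~\cite{CR}. We will extract them from the polynomials $M_{a,n}$. The second lemma below is probably known to experts, and we include a proof for completeness.

\subsection{Dyck paths by area}

\begin{lemma}\label{lem:dyck}
For $k\ge1$, we have $\sum_{n\ge0}(-1)^{n+1}q^{n+2k}M_{2k-1,n}=(-1)^kD_k$.
\end{lemma}

\begin{proof}
Let $a=2k-1$. In a pair counted by $M_{a,n}$, every $N$ step starts at a valley. So $P$ is determined by the set $C=\{c_1<\dots<c_{n+1}\}\subseteq\{1,\dots,a\}$ of abscissas of its $N$ steps, and $Q$ by the corresponding set $C'=\{c'_1<\dots<c'_n\}\subseteq\{1,\dots,a+1\}$. The sign word ends with $+$. Hence $\chi(P,Q)=0$ means that it contains no $-$, that is, $c_i\le c_i'$ for all $i\le n$. Equivalently, the numbers
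$$h_p=|C\cap\{1,\dots,p\}|-|C'\cap\{1,\dots,p\}|$$
are nonnegative for $0\le p\le a$. Note that $h_{a+1}=1$. The $i$th valleys of $P$ and $Q$ have positions $c_i+i-1$ and $c'_i+i-1$, so
$$\sum_{p=1}^{a}h_p=\sum_{c\in C}(a+1-c)-\sum_{c'\in C'}(a+1-c')=\maj(Q)-\maj(P)+n+2k.$$
The sum in the lemma is therefore $\sum(-1)^{|C|}q^{h_1+\dots+h_a}$, taken over all pairs $(C,C')$ with $h_1,\dots,h_a\ge0$ and $h_{a+1}=1$.

Suppose that some $p\in\{1,\dots,a\}$ belongs to both sets or to neither. Take the least such $p$, and remove it from both sets or add it to both. This is a sign-reversing involution that preserves all the numbers $h_1,\dots,h_{a+1}$. In the remaining pairs, $|h_p-h_{p-1}|=1$ for $1\le p\le a$. We have $h_a\in\{1,2\}$ and $a$ is odd, so $h_a=1$, $a+1\notin C'$ and $|C|=k$. These pairs correspond bijectively to the Dyck paths $h_0,\dots,h_a,0$.
\end{proof}

\begin{lemma}\label{lem:carlitz}
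The sequence $(D_k)_{k\ge0}$ is not $q$-holonomic.
\end{lemma}

\begin{proof}
Suppose that it is, and let $D(x)=\sum_kD_kx^k$. The recurrence translates into an equation $\sum_{l=0}^{L}e_l\,D(q^lx)=e$ with $e,e_l\in\Q(q,x)$ and $e_L\ne0$. Hence the series $D(q^lx)$ with $l\ge0$ span a finite-dimensional space over $\Q(q,x)$. In particular, the series $D(q^{2j}x)$ with $j\ge0$ are linearly dependent.

Splitting a Dyck path at its returns to $0$ gives $D(x)=1/(1-qxD(q^2x))$. Define M\"obius transformations over $\Q(q,x)$ by
$$\theta_0(y)=y,\qquad \theta_{j+1}(y)=\theta_j\left(\frac1{1-q^{2j+1}xy}\right).$$
Then $D(q^{2j}x)=\theta_j^{-1}(D(x))$. The only pole of $\theta_j^{-1}$ on the projective line is $\theta_j(\infty)$. We have $\theta_0(\infty)=\infty$ and $\theta_1(\infty)=0$, while $\theta_{j+2}(\infty)=\theta_j(1)$ is the generating function of the Dyck paths of height at most $j$. These poles are distinct, so the rational functions $\theta_j^{-1}(y)$ are linearly independent.

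Our linear dependence is therefore a nonzero rational function of $y$ that vanishes at $y=D(x)$, and so $D(x)$ is algebraic over $\Q(q,x)$. Clear denominators, and specialize $q$ to a real number greater than $1$ for which the equation stays nontrivial. An algebraic power series over $\mathbb C(x)$ has a positive radius of convergence. But the highest Dyck path shows that $D_k\ge q^{k^2}$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:no}}

For fixed $a$, we have $M_{a,n}=0$ for $n\ge a$. If $M_{a,n}$ were $q$-holonomic, then Lemma~\ref{lem:dyck} and the closure properties quoted in Section~\ref{sec:main} would make $D_k$ a $q$-holonomic sequence. This contradicts Lemma~\ref{lem:carlitz}.\qed

\end{document}
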